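\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hyperbolic attractors in Chua's circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all values of the linear elements of Chua's circuit for which
some nonlinear resistor produces chaos. For each of those values we
prove that there is a resistor, polynomial or piecewise linear, for
which the circuit has a uniformly hyperbolic strange attractor. In
fact, its return maps approximate every orientation preserving
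embedding of the disk. For all other values the entropy is zero,
whatever the resistor is.
\end{abstract}

\section{Introduction}\label{sec:intro}

Chua's circuit is built from two capacitors, an inductor, a linear
resistor and a nonlinear resistor. In dimensionless variables it is
described by the equations
\begin{equation}\label{e:chua}
\dot x=\alpha y-H(x),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y.
\end{equation}
The positive numbers $\alpha=C_2/C_1$ and $\beta=R^2C_2/L$ come from
the linear elements, and $H(x)=\alpha(x+f(x))$, where $f$ is the
current--voltage law of the nonlinear resistor. The original resistor
has three linear pieces~\cite{CKM}. Polynomial resistors and resistors
with many pieces are also in use (see~\cite{GT,SHC}).

The circuit is known to have chaotic orbits. Chua, Komuro and
Matsumoto~\cite{CKM} found a Shilnikov loop, and Galias~\cite{G}
proved positivity of the topological entropy. Galias and
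Tucker~\cite{GT} enclosed the double scroll of the smooth circuit in a
trapping region. None of this shows that the chaotic orbits attract
anything. Shilnikov~\cite{S} explained that the observed attractors
should contain homoclinic tangencies, and so cannot be expected to be
stable. The H\'enon-like attractors that appear near
saddle-focus loops~\cite{Ho} have the same defect. Hyperbolic behavior
was obtained for a geometric model of the circuit~\cite{BC}, and for
other oscillators, externally driven or of higher order~\cite{Kuz}. As
far as we know, the following two questions have been open.
Can~\eqref{e:chua} have a structurally stable strange attractor, for
any resistor at all? For which $\alpha$ and $\beta$ is chaos possible?
(For an attempt at the second kind of question, supported by
simulations, see~\cite{Kur}.)

We answer both of them. Some resistor makes the circuit chaotic if and
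only if
\[
\tfrac14<\beta\le1\ \text{ and }\ \alpha>\beta,\qquad\text{or}\qquad
\beta>1\ \text{ and }\ \alpha>2\sqrt\beta-1 .
\]
At every point of this region there is an odd polynomial resistor for
which the circuit has a uniformly hyperbolic strange attractor, and
hence a physical measure of positive entropy, for an open set of
parameters. Moreover, the circuit is there \emph{universal}: its return
maps are dense among orientation preserving embeddings of the disk.
Universality was proved by Turaev for maps close to the identity and
in the Newhouse domain~\cite{T1,T2}, and by Berger, Florio and
Peralta-Salas for steady Euler flows~\cite{BFP}. In our case the only
freedom is one function of one variable.

The proof works at the points where $x$ turns back along a periodic
orbit. A narrow perturbation of $H$ at such a level is governed by the
Loewner equation, and conformal welding shows that it can change the
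coordinate $x$ by any increasing map. These changes preserve a pair of
cones. If the flow between turning points does not respect those
cones, the changes generate everything. It remains to find an orbit on
which this happens, at every point of the region.

Our attractors are small, and we have no bound on the degree of the
polynomial or on the number of pieces. We do not decide whether a
cubic or a three-piece resistor can give a hyperbolic attractor. We do
show that the three-piece resistor of~\cite{CKM} is a uniform limit of
resistors that give one.

Section~\ref{sec:def} contains the notation and the statements of the
theorems. Section~\ref{sec:regular} deals with the parameters outside
the region. We study perturbations at turning points in
Section~\ref{sec:turning}, and derive universality from one suitable
periodic orbit in Section~\ref{sec:univ}. Such orbits are constructed
in Section~\ref{sec:orbits}, and the proofs are finished in
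Section~\ref{sec:attractor}. Section~\ref{sec:ex} treats the
three-piece resistor. One longer computation is left to the Appendix.

\section{Definitions}\label{sec:def}

Throughout, $\alpha,\beta>0$, and smooth means $C^\infty$. A
\emph{characteristic} is a locally Lipschitz function $H:\R\to\R$.
By orbits of $H$ we mean orbits of~\eqref{e:chua}. The region from the
introduction is given by two conditions.
\begin{enumerate}
\item[(A1)] $\beta>1/4$.
\item[(A2)] $\alpha>\beta$ if $\beta\le1$, and $\alpha>2\sqrt\beta-1$
  if $\beta>1$.
\end{enumerate}

Let $\D$ be the closed unit disk. A \emph{disk map} is a smooth
orientation preserving embedding $\D\to\R^2$. A \emph{hyperbolic
strange attractor} is a compact, transitive, uniformly hyperbolic
attracting set which is not a single orbit.

\begin{df}
A map $P:\D\to\R^2$ is a \emph{return map} of $H$ if there are an
affine embedding $\iota:\R^2\to\R^3$ and a closed disk $B$, containing
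$\D\cup P(\D)$ in its interior, such that the flow is transverse to
$\iota(B)$, and for each $q\in\D$ the orbit of $\iota(q)$ first
returns to $\iota(B)$ at $\iota(P(q))$.
\end{df}

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[$(a)$] If {\rm(A1)} or {\rm(A2)} fails, then for every
  characteristic, every ergodic invariant probability measure with
  compact support is carried by an equilibrium or a periodic orbit.
\item[$(b)$] If {\rm(A1)} and {\rm(A2)} hold, then for every disk map
  $F$, integer $r\ge1$ and $\eps>0$ there is an odd polynomial $H$,
  with positive leading coefficient, which has a return map $P$ with
  $\|P-F\|_{C^r}<\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:attr}
The following properties of a pair $(\alpha,\beta)$ are equivalent.
\begin{enumerate}
\item[$(i)$] Conditions {\rm(A1)} and {\rm(A2)} hold.
\item[$(ii)$] Some characteristic has a compact invariant set of
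  positive topological entropy.
\item[$(iii)$] Some odd polynomial characteristic has a hyperbolic
  strange attractor.
\item[$(iv)$] Some odd piecewise linear characteristic, with finitely
  many pieces, has a return map of class $C^1$ with a hyperbolic
  strange attractor.
\end{enumerate}
\end{theorem}

A \emph{turning point} is a point where $\dot x=0$ and $\dot y\ne0$.
Since $\ddot x=\alpha\dot y$ there, it is a nondegenerate extremum of
$x$ along the orbit. Its \emph{level} is its coordinate $x$. A turning
point is \emph{free} if $\dot x\ne0$ at all other points of its orbit
with the same level.

The plane $y=\mathrm{const}$ through a turning point is transverse to
the flow, and we use on it the coordinates $(x,z)$. The \emph{transfer
matrix} from a turning point to a later one is the derivative of the
flow map between those planes. Put $D(c)=\diag(c,1)$.

\begin{df}\label{df:flex}
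Suppose that a periodic orbit of a smooth characteristic has two
distinct free turning points $p_1,p_2$. Let $L$ and $G$ be the transfer
matrices from $p_1$ to $p_2$ and from $p_2$ to $p_1$. For $c_1,c_2>0$
set $M=GD(c_2)LD(c_1)$. The orbit is \emph{flexible} if on the curve
$\det M=1$ the function $\tr M$ is not constant and takes the value
$-1$.
\end{df}

The return map to a periodic orbit preserves orientation, so this curve
is the branch of the hyperbola $c_1c_2=1/\det(GL)$. On it we have
\begin{equation}\label{e:trace}
\tr M=\mathrm{const}+G_{12}L_{21}\,c_1+G_{21}L_{12}\,c_2 .
\end{equation}

We call~\eqref{e:chua} with $H(x)=Kx$ the \emph{linear system with
slope $K$}. Its characteristic polynomial is
\[
\chi_K(s)=(s+K)N(s)-\alpha s=s^3+(1+K)s^2+(\beta+K-\alpha)s+\beta K,
\]
where $N(s)=s^2+s+\beta$. The upper left entry of its resolvent is
$N(s)/\chi_K(s)$. Condition~(A1) says that $N>0$ on $\R$.

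\begin{lem}\label{l:half}
Assume {\rm(A1)}. Let $\chi_K$ have a real root $\lambda$ and roots
$\rho\pm i\omega$ with $\omega>0$. For a nonzero orbit in the invariant
plane of the linear system, the transfer matrix between consecutive
turning points is
\[
L=-e^{\rho\pi/\omega}I+\bigl(e^{\rho\pi/\omega}+e^{\lambda\pi/\omega}
\bigr)E,
\]
where $E$ is induced by the spectral projection onto the eigenline of
$\lambda$. The numbers $E_{11}E_{22}=E_{12}E_{21}$ and $L_{12}L_{21}$
have the sign of $\lambda^2-\beta$.
\end{lem}

\begin{proof}
A solution with $x\equiv0$ is zero. Hence $x$ is a nonzero multiple of
$e^{\rho t}\cos(\omega t-\varphi)$, and the turning points follow each
other after time $\pi/\omega$. In this time the invariant plane is
multiplied by $-e^{\rho\pi/\omega}$ and the eigenline by
$e^{\lambda\pi/\omega}$. In particular, the velocities at all turning
points span the same line. Passing to the quotient by this line, we get
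the formula for $L$.

The matrix $E$ has rank 1 and trace 1, so
$E_{11}E_{22}=E_{12}E_{21}=E_{11}(1-E_{11})$. Taking the residue of the
resolvent, we get $E_{11}=N(\lambda)/\chi_K'(\lambda)$, where
$\chi_K'(\lambda)=(\lambda-\rho)^2+\omega^2>0$. Finally,
$\lambda+K=\alpha\lambda/N(\lambda)$ gives
\[
\chi_K'(\lambda)-N(\lambda)=(\lambda+K)N'(\lambda)-\alpha
=\frac{\alpha(\lambda^2-\beta)}{N(\lambda)}.\qedhere
\]
\end{proof}

\section{Regular dynamics}\label{sec:regular}

Theorem~\ref{t:main}$(a)$ is the sum of the next two lemmas. The first
one uses a multiplier of the kind familiar from absolute stability
theory. The second one is the argument of Hirsch~\cite{Hi} for
competitive systems. In both, $\mu$ is an ergodic invariant probability
measure with compact support $S$.

\begin{lem}
If {\rm(A2)} fails, then $S$ is an equilibrium or a periodic orbit.
\end{lem}

\begin{proof}
The assumption means that $\alpha\le\beta$ and
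$\sqrt\beta-\sqrt{\beta-\alpha}\le1$. Put
$m=\sqrt{\beta(\beta-\alpha)}$. The time derivatives of $y^2$,
$\dot y^2$, $y\dot y$ and $\int_0^xH$ have integral zero. Since
$\dot x=\ddot y+\dot y+\beta y$, we obtain
\begin{align*}
0&=\int\dot x(\dot x-\alpha y)\,d\mu
=\int\bigl(\ddot y^2+(1+\alpha-2\beta)\dot y^2+m^2y^2\bigr)\,d\mu\\
&=\int(\ddot y+my)^2\,d\mu+
\Bigl(1-\bigl(\sqrt\beta-\sqrt{\beta-\alpha}\bigr)^2\Bigr)
\int\dot y^2\,d\mu .
\end{align*}
Thus $\ddot y+my=0$ on $S$. From $\dot z=-\beta y$, $x=\dot y+y-z$ and
boundedness it follows that every orbit in $S$ is periodic or
stationary. By ergodicity one of those orbits is dense in $S$.
\end{proof}

\begin{lem}
If {\rm(A1)} fails, then $S$ is an equilibrium or a periodic orbit.
\end{lem}

\begin{proof}
Now $N(s)=(s+a)(s+b)$ with $a,b>0$. In the coordinates $x$,
$v=-z/\beta$, $w=-y-bv$ the system becomes
\[
\dot x=-H(x)-\alpha bv-\alpha w,\qquad \dot v=-bv-w,\qquad
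\dot w=-x-aw .
\]
All off-diagonal coefficients are nonpositive. By Kamke's comparison
theorem, the time-reversed flow $\phi_t$ preserves the coordinatewise
order for $t\ge0$. Take $q\in S$ whose $\omega$-limit set for $\phi_t$
is $S$.

Suppose that one point of $S$ is smaller than another one in all three
coordinates. Then $\phi_t(q)\le\phi_{t+\tau}(q)$ for some $t,\tau>0$.
The sequence $\phi_{t+n\tau}(q)$ is monotone and bounded, so it
converges to a fixed point of $\phi_\tau$. The orbit of that point is
$S$.

If there is no such pair, then the projection along $(1,1,1)$ is
bi-Lipschitz on $S$. The projected vector field extends to a Lipschitz
field on the plane, for which the projection of $q$ is recurrent. By
the Poincar\'e--Bendixson theorem it is periodic or stationary.
\end{proof}

\section{Turning points}\label{sec:turning}

Let $c\ne0$ and let $g:\R\to\R$ be smooth with compact support. Every
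solution of
\begin{equation}\label{e:model}
\frac{dA}{dT}=-g(A+cT^2)
\end{equation}
grows at most linearly, so it is constant near $-\infty$ and near
$+\infty$. Let $S_{c,g}$ be the map sending the first constant to the
second one.

We want to prescribe $S_{c,g}$. For $c=-1$, with $X=A-T^2$ as the
independent variable, equation~\eqref{e:model} is the reverse Loewner
equation, whose relation to conformal welding is well known
(see~\cite{MR}). To get a smooth $g$ we slide a slit by quasiconformal
maps, as Earle and Epstein do in~\cite{EE}. We use the smooth form of
the measurable Riemann mapping theorem (see~\cite{AB,ES}). It says that
for a smooth compactly supported $\nu:\C\to\C$ with $|\nu|<1$ there is
a unique diffeomorphism $f$ of $\C$ with $\bar\partial f=\nu\,\partial
f$ and $f(w)=w+O(1/w)$ at infinity, called the \emph{principal
solution}. If $\nu$ depends smoothly on a parameter, with locally
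uniformly bounded support, then $f$ is jointly smooth.

\begin{lem}\label{l:weld}
For every $c\ne0$, smooth increasing diffeomorphism $\psi$ of $\R$, and
compact interval $J$, there is $g$ such that $S_{c,g}=\psi$ on $J$.
\end{lem}

\begin{proof}
Rescaling $T$ and, if necessary, changing the sign of $A$, we may
assume that $c=-1$. We may also assume that $\psi$ is the identity
outside a compact set.

\smallskip\noindent\emph{The curve.} The map $\psi$ is the time-one map
of a compactly supported time-dependent vector field on $\R$. By
Borel's lemma this field has a compactly supported extension to $\C$
whose $\bar\partial$-derivative is flat on $\R$. The time-one map
$\tilde\psi$ of the extension preserves the upper half-plane $\HH$, and
$\bar\partial\tilde\psi$ is flat on $\R$. Let $\nu$ be the Beltrami
coefficient of $\tilde\psi$ on $\HH$, and $0$ elsewhere. It is smooth.
Let $k$ be its principal solution and $\gamma=k|_\R$. The map
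$k_+=k\circ\tilde\psi^{-1}$ is holomorphic in the upper half-plane, the
map $k_-=k$ is holomorphic in the lower one, and
\begin{equation}\label{e:weld}
k_+(\psi(a))=k_-(a)=\gamma(a)\qquad(a\in\R).
\end{equation}

\smallskip\noindent\emph{The slit maps.} For $s\in\R$ the map
$T\mapsto k(s+T^2)$ sends $\HH$ onto $\C\setminus\gamma([s,\infty))$.
Its Beltrami coefficient $\nu(s+T^2)\overline T/T$ is smooth in
$(s,T)$ and flat for real $T$, including $T=0$. Extend it to $\C$ by
reflection, and let $f_s$ be the principal solution. By uniqueness
$f_s$ commutes with complex conjugation, so it preserves $\HH$ and is
increasing on $\R$. Set
\[
\Phi_s(T)=k\bigl(s+f_s^{-1}(T)^2\bigr),\qquad U(s)=f_s(0).
\]
Then $\Phi_s$ is conformal on $\HH$ and jointly smooth up to the
boundary. Its only critical point in $\overline\HH$ is $U(s)$, and near
this point $|\Phi_s'(T)|$ is comparable to $|T-U(s)|$. The formula for
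$\Phi_s$ is holomorphic near infinity, and there
\[
\Phi_s(T)=T^2+X(s)+O(1/T),
\]
where $X$ is real and smooth.

Suppose that $s$ lies to the left of all points moved by $\psi$. Then
$k_+$ and $k_-$ form one conformal map on $\C\setminus[s,\infty)$. Its
composition with $s+T^2$ has the same image and the same normalization
at infinity as $\Phi_s$, so it is equal to $\Phi_s$. Hence for such $s$
\begin{equation}\label{e:left}
X(s)=s,\qquad U(s)=0,\qquad \Phi_s(T)=k_\pm(s+T^2)\ \text{ for }\
\pm T>0 .
\end{equation}

\smallskip\noindent\emph{The Loewner equation.} The quotient
$\partial_s\Phi_s/\Phi_s'$ is holomorphic on $\HH$. It is real on
$\R\setminus\{U(s)\}$, because there both derivatives are tangent to
$\gamma$. By reflection it extends to $\C$ with at most a simple pole
at $U(s)$. At infinity it equals $X'(s)/(2T)+O(T^{-2})$. Therefore
\begin{equation}\label{e:loewner}
\frac{\partial_s\Phi_s(T)}{\Phi_s'(T)}=\frac{X'(s)}{2(T-U(s))}.
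\end{equation}
Differentiating $\Phi_s(U(s))=\gamma(s)$, we see that
$\partial_s\Phi_s$ takes the value $\gamma'(s)\ne0$ at $U(s)$. Thus
$X'$ never vanishes, and by~\eqref{e:left} it is positive. So there is
a smooth compactly supported $g$ with $g(X(s))=-2U(s)$ for
$s\le\max J$.

Fix $a\in J$. For $\tau\in\R$ put $s=a-\tau^2$, $T=f_s(\tau)$ and
$X=X(s)$. Along this smooth curve $\Phi_s(T)=\gamma(a)$ is constant,
so~\eqref{e:loewner} gives $dX=-2(T-U(s))\,dT$. Both $T-U(s)$ and
$-dX/d\tau$ have the sign of $\tau$, and $dT/d\tau=f_a'(0)$ at
$\tau=0$. Hence $dT/d\tau>0$ everywhere, and $A=X+T^2$, as a function
of $T$, solves~\eqref{e:model}. By~\eqref{e:weld} and~\eqref{e:left},
$A=a$ for large negative $\tau$ and $A=\psi(a)$ for large positive
$\tau$. As $X\to-\infty$ at both ends, $T$ runs over all of $\R$.
\end{proof}

For a smooth increasing diffeomorphism $\psi$ of $\R$ let
$[\psi](\xi,\zeta)=(\psi(\xi),\zeta)$.

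\begin{lem}\label{l:kick}
Let $H$ be smooth, and let a periodic orbit have distinct free turning
points $p_1,p_2$, with levels $x_1,x_2$ and transfer matrices $L,G$.
Let $g_1,g_2$ be smooth and compactly supported, and set
\[
H_\delta(x)=H(x)+\sqrt\delta\,\sum_{i=1}^2
g_i\Bigl(\frac{x-x_i}{\delta}\Bigr),\qquad
\psi_i=S_{\ddot x(p_i)/2,\,g_i}.
\]
There is a planar section with affine coordinates, centered on the
orbit, on which the Poincar\'e map $P_\delta$ of $H_\delta$ satisfies
\[
\delta^{-1}P_\delta(\delta\,\cdot\,)\longrightarrow
G\circ[\psi_2]\circ L\circ[\psi_1]\qquad\text{as }\delta\to0,
\]
uniformly with all derivatives on compact sets.
\end{lem}

\begin{proof}
Cut the orbit by finitely many transverse sections into arcs of three
kinds: those that miss the levels $x_i$, short ones that cross one of
those levels with $\dot x\ne0$, and short ones around $p_1$ and $p_2$.
Magnify all sections by $1/\delta$. For an arc of the first kind the
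flow map does not depend on $\delta$, so its magnification converges
to its derivative.

For an arc of the second kind use $x$ as the independent variable. The
right-hand sides of the equations for $y$ and $z$ are smooth functions
of $x$, $y$, $z$ and the number $H_\delta(x)$. We have
$\|H_\delta-H\|_{L^1}=O(\delta^{3/2})$, so by Gronwall's inequality the
flow map changes by $O(\delta^{3/2})$ in every $C^r$ norm. Its
magnification again converges to the derivative of the unperturbed map.

Near $p_i$ use coordinates $(t,a,b)$, which denote the image of
$p_i+(a,0,b)$ under the unperturbed flow after time $t$. Take the
sections $t=\pm t_0$ with $t_0$ small. With $c=\ddot x(p_i)/2$ we have
\[
x=x_i+a+ct^2+O\bigl(|t|^3+|t|(|a|+|b|)\bigr).
\]
Put $t=\sqrt\delta\,T$, $a=\delta A$, $b=\delta B$ and
$X=(x-x_i)/\delta$. For bounded $A,B$ and $|t|\le t_0$ we get
$|X|\ge|c|T^2/2-\mathrm{const}$, so the perturbation acts only on a
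bounded interval of values of $T$. The perturbed field is
$\partial_t-\sqrt\delta\,g_i(X)\partial_x$. After multiplication by
$\sqrt\delta$ it reads
\[
T'=1-\sqrt\delta\,g_i(X)\,\partial_xt,\qquad
A'=-g_i(X)\,\partial_xa,\qquad B'=-g_i(X)\,\partial_xb .
\]
This system is smooth in $(\sqrt\delta,T,A,B)$, also at $\delta=0$.
There $X=A+cT^2$, $\partial_xa=1$ and $\partial_xb=0$. Hence the
magnified flow map converges to $[\psi_i]$.

It remains to compose those limits. For the initial section take the
plane tangent to $t=-t_0$ at the point of the orbit before $p_1$, with
the affine coordinates that agree with $(a,b)$ to the first order.
\end{proof}

\section{Universality}\label{sec:univ}

As in~\cite{T1,T2}, we approximate a given map by a long composition
of simple maps, and put the factors at different points of one
periodic orbit.

\begin{lem}\label{l:group}
Let $M_0$ be a real $2\times2$ matrix with determinant $1$ and trace
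$-1$. Every disk map is a $C^r$ limit on $\D$ of maps of the form
\begin{equation}\label{e:word}
\bigl(M_0^{-(m-1)}[\theta_{m-1}]M_0^{m-1}\bigr)\circ\dots\circ
\bigl(M_0^{-1}[\theta_1]M_0\bigr)\circ[\theta_0],
\end{equation}
where the $\theta_j$ are smooth increasing diffeomorphisms of $\R$.
\end{lem}

\begin{proof}
Since $M_0^3=I$ and identity factors are allowed, the
maps~\eqref{e:word} form a group $\mathcal G$. It contains the
one-parameter groups $M_0^{-j}D(e^t)M_0^j$. Let $\mathfrak g$ be the
Lie algebra generated by their generators. Its image in
$\mathfrak{gl}_2/\R I\cong\mathfrak{sl}_2$ is invariant under
conjugation by $M_0$ and contains $\diag(1,-1)$. If this image had
dimension 1, then $M_0$ would permute the two axes. If it had dimension
2, then $M_0$ would fix its unique invariant line. Both are impossible,
because every line has period 3 under $M_0$. Hence
$[\mathfrak g,\mathfrak g]=\mathfrak{sl}_2$, and as $\diag(1,0)\in
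\mathfrak g$, we have $\mathfrak g=\mathfrak{gl}_2$. So $\mathcal G$
contains all linear maps with positive determinant.

It follows that $\mathcal G$ contains the flow of every field
$q\mapsto\varphi(\ell(q))v$, where $\varphi$ is smooth with compact
support, $\ell$ is a linear form and $\ell(v)\ne0$. For fixed $v\ne0$
the powers of such forms span all polynomials. Therefore on any given
disk every polynomial field is a finite sum of those fields.

A disk map is isotopic to the inclusion, so it is the restriction of
the time-one map of a compactly supported time-dependent field. Freeze
this field on short time intervals, approximate each frozen field by a
polynomial one in the $C^{r+1}$ norm on a large disk, and apply the
Lie--Trotter formula to the resulting sums. Each step makes an
arbitrarily small error in $C^r(\D)$, and the outcome belongs to
$\mathcal G$.
\end{proof}

\begin{prop}\label{p:univ}
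Let a smooth characteristic $H$ have a flexible orbit. For every disk
map $F$, $r\ge1$ and $\eps>0$ there is a smooth $\tilde H$ with
$\sup|\tilde H-H|<\eps$ which has a return map $P$ with
$\|P-F\|_{C^r}<\eps$.
\end{prop}

\begin{proof}
Let $M_0$ be a matrix from Definition~\ref{df:flex} with determinant 1
and trace $-1$. Choose a map~\eqref{e:word} within $\eps/3$ of $F$. The
trace is analytic and not constant on the curve $\det M=1$. Hence
arbitrarily close to $M_0$ there are matrices $M=GD(c_2)LD(c_1)$
conjugate to rotations of finite order $n>m$. Fix one so close that the
map $F_1$, obtained from~\eqref{e:word} by replacing $M_0$ with $M$, is
within $2\eps/3$ of $F$. Put $\theta_j=\mathrm{id}$ for $m\le j<n$.
Since $M^n=I$,
\[
F_1=M[\theta_{n-1}]\circ\dots\circ M[\theta_0].
\]
Take $d$ such that $\D$ and its images under all partial compositions
of this product lie in the open disk of radius $d$ about the origin.

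The matrices $M^i-M^j$, $0\le i<j<n$, are invertible. So for $q$
outside finitely many lines the first coordinates $\xi_j$ of the points
$M^jq$, $0\le j<n$, are distinct. Multiplying $q$ by a large number, we
make the gaps between them larger than $2d$, and so large that there is
a smooth increasing diffeomorphism $\psi$ of $\R$ with
\[
\psi(\xi_j+\xi)=\xi_j+\theta_j(\xi)\qquad(|\xi|\le d,\ 0\le j<n).
\]
The map $\mathcal R=M[\psi]$ sends $M^jq+v$ to
$M^{j+1}q+M[\theta_j](v)$ if $|v|\le d$. Thus for $v\in\D$ the point
$q+v$ first returns to the closed disk of radius $d$ about $q$ after
$n$ steps, at $q+F_1(v)$.

We have $\mathcal R=G[\psi_2]L[\psi_1]$ with $\psi_1=c_1\psi$ and
$\psi_2(\xi)=c_2\xi$. Only the values of $\psi_1,\psi_2$ on a compact
interval matter. Realize them by Lemma~\ref{l:weld}, and take
$\tilde H=H_\delta$ from Lemma~\ref{l:kick} with $\delta$ small. The
orbits in question stay in a thin tube around the periodic orbit, so
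they come near the center of the section only once per revolution.
Hence $P(v)=\delta^{-1}P_\delta^n(\delta(q+v))-q$ is a return map of
$\tilde H$, and it tends to $F_1$ as $\delta\to0$.
\end{proof}

\section{Flexible orbits}\label{sec:orbits}

In this section (A1) and (A2) hold. Then $\alpha+1>2\sqrt\beta$ if
$\beta>1$, and $\alpha+1>\beta+1\ge2\sqrt\beta$ if $\beta\le1$. So the
polynomial $u^2-(\alpha+1)u+\beta$ has roots $0<u_-<\sqrt\beta<u_+$.
Comparing coefficients, we get
\begin{equation}\label{e:center}
\chi_{u_\pm-1}(s)=(s+u_\pm)\bigl(s^2+u_\mp(u_\pm-1)\bigr).
\end{equation}

\begin{lem}\label{l:center}
If $\alpha<\beta$, then the linear system with slope $u_--1$ has a
flexible orbit.
\end{lem}

\begin{proof}
By (A2), $\beta>1$, so $u_+>1$. From
$(1-u_-)(1-u_+)=\beta-\alpha>0$ we get $u_->1$. By~\eqref{e:center}
there is a periodic orbit with $x=\cos\omega t$. Its two turning points
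are free. By Lemma~\ref{l:half} with $\lambda=-u_-$, we have $G=L$,
$\det L<0$ and $L_{12}L_{21}<0$. At the point of the curve $\det M=1$
where $c_1=c_2$, the matrix $M$ is the square of a matrix with
determinant $-1$, so $\tr M\ge2$. By~\eqref{e:trace},
$\tr M\to-\infty$ as $c_1\to\infty$.
\end{proof}

For $\alpha\ge\beta$ we will find a flexible orbit near a homoclinic
one. Let us say that $H$ has a \emph{spiral loop} if the following
hold.
\begin{enumerate}
\item[(H1)] $H(x)=Kx$ near 0, and $\chi_K$ has roots $\lambda>0$ and
  $\rho\pm i\omega$, where $\rho<0<\omega$ and $\lambda^2\ne\beta$.
\item[(H2)] There is an orbit homoclinic to the origin.
\end{enumerate}

\begin{lem}\label{l:close}
A smooth characteristic with a spiral loop is a uniform limit of smooth
characteristics with flexible orbits.
\end{lem}

\begin{proof}
The initial part of the loop has no zeros of $\dot x$. Its final part
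has a sequence of turning points, whose levels are distinct and tend to
0. On the compact part between them $\dot x$ has finitely many zeros
with $|x|$ small, since there $x(t)$ is analytic and not constant.
Hence we can choose consecutive free turning points $p_1,p_2$ in the
final part, where the system is linear. Let $x_1,x_2$ be their levels,
and $L$ the transfer matrix. By Lemma~\ref{l:half},
$L_{12}L_{21}\ne0$.

Take linear coordinates $(v,w)\in\R\times\C$ in which, near the origin,
$\dot v=\lambda v$ and $\dot w=(\rho+i\omega)w$. Choose a small
cylinder $|v|\le v_0$, $|w|\le w_0$ on which $|x|<|x_2|/2$. We may
assume that the loop leaves it at $(v_0,0)$ and enters it for good at
$(0,w_0)$.

Let $g\ge0$ be smooth with compact support and $g(0)>0$. For
$s=(s_1,s_2)$ set
\[
H^s(x)=H(x)+s_1g\Bigl(\frac{x-x_1}\eta\Bigr)
+s_2g\Bigl(\frac{x-x_2}\eta\Bigr).
\]
For small $\eta$ this changes nothing in the cylinder. Let
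$\Gamma_s(w)$ be the flow map of $H^s$ along the loop, from the section
$v=v_0$ to the section $|w|=w_0$. By variation of constants,
$\partial_{s_i}\Gamma_s(0)$ at $s=0$ is the integral over the loop of
$-g((x(t)-x_i)/\eta)$ times the image of $\partial_x$ under the
linearized flow map from time $t$ to the last section. The passage
through $p_i$ has weight of order $\sqrt\eta$, and the finitely many
other crossings have weight $O(\eta)$. So, as $\eta\to0$, the direction
of this derivative tends to the direction of the image of $\partial_x$
from $p_i$. Those two directions differ, because $L_{21}\ne0$. Fix
$\eta$ so small that $s\mapsto\Gamma_s(0)$ has an invertible derivative
at 0.

By the implicit function theorem, for every large $\tau$ there is
$s=s(\tau)$, tending to 0 as $\tau\to\infty$, such that
\[
\Gamma_s\bigl(w_0e^{(\rho+i\omega)\tau}\bigr)=
\bigl(v_0e^{-\lambda\tau},w_0\bigr).
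\]
This is a periodic orbit of $H^s$ which spends time $\tau$ in the
cylinder. Its remaining part converges to the corresponding part of the
loop. Hence it has free turning points near $p_1,p_2$, with transfer
matrices $L^\tau\to L$ and $G^\tau$.

The passage through the cylinder is the map
$(v,w_0e^{i\vartheta})\mapsto
w=w_0e^{i\vartheta}(v_0/v)^{(\rho+i\omega)/\lambda}$, so
\[
\frac{v}{|w|}\,dw=\frac{w}{|w|}\Bigl(iv\,d\vartheta-
\frac{\rho+i\omega}{\lambda}\,dv\Bigr).
\]
On our orbit $w/|w|=e^{i\omega\tau}$ and $v\to0$. The other two factors
of $G^\tau$, from $p_2$ to the cylinder and from the cylinder to $p_1$,
converge to invertible maps. Thus along $\tau=\tau_0+2\pi n/\omega$
suitable positive multiples of $G^\tau$ converge to a matrix with
entries $e_i\ell_j$. Here $\ell$ is the form $dv$ at $p_2$, and by the
choice of $\tau_0$ we can give the nonzero vector $e$ any direction.

The rows of the matrix $E$ from Lemma~\ref{l:half} are multiples of
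$\ell$, and its entries are nonzero, so $\ell_1\ell_2\ne0$. Choose $e$
with $e_1e_2\ell_1\ell_2L_{12}L_{21}<0$. For large $n$ the coefficients
of $c_1$ and $c_2$ in~\eqref{e:trace} then have opposite signs, and the
trace takes all real values.
\end{proof}

To construct a spiral loop we start from the characteristics
\[
H_{\kappa,K}(x)=
\begin{cases}
-\kappa x,&\text{if }x\le1,\\
-\kappa+K(x-1),&\text{if }x\ge1,
\end{cases}
\qquad\kappa,K>0.
\]
Let $\alpha\ge\beta$. Then $\chi_{-\kappa}$ has a root $\lambda>0$, and
we write
\[
\chi_{-\kappa}(s)=(s-\lambda)Q(s),\qquad Q(s)=s^2+q_1s+q_0 .
\]
We have $q_0=\beta\kappa/\lambda>0$ and
$q_0-\lambda q_1=\beta-\kappa-\alpha<0$. So $q_1>0$, and the roots of
$Q$ have negative real parts. We call the solution with
$x=e^{\lambda t}$ for $t\le0$ the \emph{separatrix}. Suppose that it
comes back to $x=1$, first at a time $T>0$. Continue it from this point
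by the linear system with slope $-\kappa$. Along this \emph{linear
continuation} $x=Ce^{\lambda t}+o(1)$ as $t\to\infty$, which defines a
number $C$.

\begin{prop}\label{p:path}
If $\alpha\ge\beta$, then there is a continuous path
$(\kappa(\sigma),K(\sigma))$, $\sigma\in[0,1]$, with the following
properties.
\begin{enumerate}
\item[{\rm(B1)}] For every $\sigma$ the time $T$ exists, and
  $\dot x(T)<0$. In particular, $T$ and $C$ are continuous in $\sigma$.
\item[{\rm(B2)}] $C(0)<0<C(1)$.
\item[{\rm(B3)}] If $C(\sigma)=0$, then the linear continuation has
  $x<1$ for all $t>T$.
\end{enumerate}
\end{prop}

The proof is in the Appendix. The proposition gives a homoclinic orbit,
but the roots of $Q$ may be real. We will make $H$ steep near 0 without
losing the loop. For this we use the function
\[
W=\frac{x^2}\alpha-y^2-\frac{z^2}\beta,\qquad\text{for which}\qquad
\dot W=2y^2-\frac2\alpha\,xH(x).
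\]
The set $W>0$ has two components, which we call the \emph{right} and
the \emph{left cone}, according to the sign of $x$. We call the set
$|x|<1/2$ the \emph{slab}.

\begin{lem}\label{l:block}
For $0<\kappa_0\le\kappa_1$ there is an open ball $B$ about the origin
with the following property. If $xH(x)\le-\kappa_0x^2$ and
$|H(x)|\le\kappa_1$ in the slab, then an orbit starting in $B$ either
enters one of the cones before it leaves the slab, or stays in the slab
forever. If it stays in the slab forever, then it converges to the
origin and enters no cone.
\end{lem}

\begin{proof}
Take $B$ so small that $|x|<1/4$ and $W>-\eta$ on it, where $\eta<1$
will be chosen. In the slab $\dot W\ge2y^2+2\kappa_0x^2/\alpha$. So
while the orbit is in the slab, $W>-1$, and thus $y$, $z$ and $\dot x$
are bounded independently of $H$. In passing from $|x|=1/4$ to
$|x|=1/2$, the function $W$ therefore gains at least a fixed positive
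amount. Let $\eta$ be smaller than this amount; this proves the first
claim. An orbit that stays in the slab is bounded, and by LaSalle's
principle its limit set lies in $\{x=y=0\}$. The only invariant point
of this line is the origin. Hence $W$ increases to 0.
\end{proof}

\begin{lem}\label{l:loop}
If $\alpha\ge\beta$, then some smooth characteristic has a spiral loop.
\end{lem}

\begin{proof}
Let $H_\sigma$ be the characteristics from Proposition~\ref{p:path},
let $\kappa_0$ and $\kappa_1$ be the minimum and the maximum of
$\kappa(\sigma)$, and take $B$ from Lemma~\ref{l:block}. By (B3) and
compactness, there are $t_1$ and $\eta>0$ such that if
$|C(\sigma)|\le\eta$, then the separatrix has $x<1$ on $(T,t_1]$ and
lies in $B$ at time $t_1$. By (B2) there is an interval
$[\sigma_-,\sigma_+]$ on which $|C|\le\eta$, with
$C(\sigma_-)<0<C(\sigma_+)$.

For $\sigma=\sigma_\pm$ the linear continuation is unbounded, so after
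time $t_1$ the separatrix enters a cone before it leaves the slab. Both
cones are forward invariant for the linear system. Hence it is the
right cone for $\sigma_+$ and the left cone for $\sigma_-$.

As $\kappa\to\infty$, two roots of $\chi_{-\kappa}$ tend to the roots of
$N$, and the third one tends to $+\infty$. By (A1) we can fix
$\kappa_*>\kappa_1$ such that the slope $-\kappa_*$ satisfies (H1). Let
$\varphi:\R\to[0,1]$ be smooth, compactly supported, and equal to 1
near 0. Define $\tilde H_\sigma$ by mollifying $H_\sigma$ with an even
kernel of width $\eps$ and subtracting
$(\kappa_*-\kappa(\sigma))\,x\,\varphi(x/\eps)$. Then $\tilde H_\sigma$
is smooth, has slope $-\kappa_*$ near 0, and is $O(\eps)$-close to
$H_\sigma$. For small $\eps$ it satisfies the assumptions of
Lemma~\ref{l:block}.

Consider the branch of the unstable manifold of the origin for
$\tilde H_\sigma$ that starts with $x>0$. As long as it is in the slab
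it lies in the right cone, so by Lemma~\ref{l:block} it reaches
$x=1/2$. Up to this moment it is a bounded solution of the linear
system with slope $-\kappa(\sigma)$, forced by a term of size
$O(\eps)$. Its component in the stable plane of that system is
therefore $O(\eps)$. So it crosses $x=1/2$ transversally, within
$O(\eps)$ of the separatrix of $H_\sigma$. Let the two solutions cross
this plane at the same time. Then the branch depends continuously on
$\sigma$, and on bounded time intervals it converges to the separatrix
as $\eps\to0$, uniformly in $\sigma$.

Thus, for small $\eps$, the branch is in $B$ at time $t_1$ for all
$\sigma\in[\sigma_-,\sigma_+]$. Consider the parameters for which it
then enters the right cone before leaving the slab, and those for which
it enters the left one. These two sets are open and disjoint, and they
contain $\sigma_+$ and $\sigma_-$ respectively. Some $\sigma$ belongs to
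neither. For this $\sigma$ the branch is homoclinic, by
Lemma~\ref{l:block}.
\end{proof}

\section{Attractor}\label{sec:attractor}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part $(a)$ was proved in Section~\ref{sec:regular}. Assume (A1) and
(A2). By Lemma~\ref{l:center} if $\alpha<\beta$, and by
Lemmas~\ref{l:loop} and~\ref{l:close} if $\alpha\ge\beta$, some smooth
characteristic has a flexible orbit. By Proposition~\ref{p:univ}, a
smooth $H$ has a return map within $\eps/2$ of $F$.

The translation $(x,y,z)\mapsto(x+a,y,z-a)$ replaces $H(x)$ by
$H(x-a)$. So we may assume that the orbit segments defining the return
map lie in $1<x<b$ for some $b$. Changing $H$ outside $[1,b]$, we make
it odd. Approximate it on $[-b,b]$ in the $C^{r+1}$ norm by an odd
polynomial, and add $(x/2b)^{2k+1}$ with $k$ large. The leading
coefficient is now positive, and the return map has changed
arbitrarily little in the $C^r$ norm.
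\end{proof}

For piecewise linear characteristics we need one more observation.

\begin{lem}\label{l:pl}
Let $H$ be continuous and piecewise smooth, with finitely many corners.
Away from equilibria its flow is of class $C^1$, and the derivative is
given by the variational equation. The same holds for the dependence on
the coefficients of smooth functions added to $H$.
\end{lem}

\begin{proof}
Suppose that $x(t)$ is constant on a set $Z$ of positive measure. A
$C^1$ function which is constant on a set has derivative zero almost
everywhere on it. So, almost everywhere on $Z$, we get in turn that
$\dot x=0$, $y$ is constant, $\dot y=0$, $z$ is constant, and
$\dot z=0$. Thus only an equilibrium can spend positive time at a
corner.

The difference of two solutions satisfies a linear equation, in which
$H'$ is replaced by a difference quotient of $H$. When the second
solution tends to the first one, this quotient stays bounded and tends
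to $H'(x(t))$ for almost every $t$. The same is true for $H'$ evaluated
along the second solution. Dominated convergence gives the existence
and the continuity of the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:attr}]
A hyperbolic strange attractor has positive entropy, so each of $(iii)$
and $(iv)$ implies $(ii)$. By Theorem~\ref{t:main}$(a)$ and the
variational principle, $(ii)$ implies $(i)$.

Assume $(i)$. By Plykin~\cite{P}, there is a disk map $F$ of $\D$ into
its interior with a hyperbolic strange attractor. Every $C^1$ map close
to $F$ in the $C^1$ norm has one too. Theorem~\ref{t:main}$(b)$ gives an
odd polynomial $H$ with such a return map. The orbits through its
attractor form a hyperbolic strange attractor of the flow, which proves
$(iii)$.

Interpolate $H$ linearly on a fine symmetric mesh in a large interval.
The interpolants converge to $H$ uniformly there, and their derivatives
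converge to $H'$ in $L^\infty$. By Lemma~\ref{l:pl} and Gronwall's
inequality, their return maps are of class $C^1$ and converge in the
$C^1$ norm to the return map of $H$. This proves $(iv)$.
\end{proof}

The attractor in $(iii)$ persists under all small changes of $\alpha$,
$\beta$ and the coefficients of $H$. By~\cite{BR} it carries a unique
SRB measure. This measure has positive entropy, and it gives the time
averages for Lebesgue almost every point of the basin.

\section{Example}\label{sec:ex}

Let $\alpha=7$, and let $H_0$ be the odd continuous function with slope
$-1$ for $|x|<1$ and slope 2 for $|x|>1$. This is the classical
resistor, with $m_0=-1/7$ and $m_1=2/7$ in the notation of~\cite{CKM}.
It is proved there that for some $\beta\in[6.5,10.5]$ the system has an
orbit homoclinic to the origin. Fix such $\beta$.

\begin{prop}
For every $\eps>0$, the return maps of smooth characteristics $H$ with
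$\sup|H-H_0|<\eps$ approximate all disk maps in every $C^r$ norm. In
particular, some of those characteristics have hyperbolic strange
attractors.
\end{prop}

\begin{proof}
Conditions (A1) and (A2) hold. The polynomial
$\chi_{-1}(s)=s^3+(\beta-8)s-\beta$ has negative discriminant and a
positive root, and its roots add up to 0. Moreover,
$\chi_{-1}(\sqrt\beta)=\sqrt\beta\,(2\beta-8-\sqrt\beta)>0$. So $H_0$
has a spiral loop.

Define $H_0^s$ and $\Gamma_s$ as in the proof of Lemma~\ref{l:close}. By
Lemma~\ref{l:pl}, the argument given there shows that
$s\mapsto\Gamma_s(0)$ has an invertible derivative at 0. On a small
disk of parameters this map covers the point $(0,w_0)$ with degree
$\pm1$. Rounding the two corners of $H_0$ changes the map uniformly
little, so the point is still covered. This gives smooth
characteristics with spiral loops, arbitrarily close to $H_0$. Now apply
Lemma~\ref{l:close} and Proposition~\ref{p:univ}.
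\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

Here we prove Proposition~\ref{p:path}. We assume (A1), (A2) and
$\alpha\ge\beta$. Thus either $\alpha>\beta$, or $\alpha=\beta>1$. In
both cases $u_-\le1<u_+$. Put $K_0=u_+-1$, and consider $\kappa>0$ and
$K\ge K_0$.

\subsection{The excursion beyond $x=1$}\label{AppA}

The coefficients of $\chi_K$ are positive, and
\[
(1+K)(\beta+K-\alpha)-\beta K=(1+K-u_-)(1+K-u_+)\ge0 .
\]
By the Routh--Hurwitz criterion, no root has positive real part. A
negative number $-u$ is a root if and only if $K=u(1-\alpha/N(-u))$.
This requires $N(-u)>\alpha$, that is, $u^2-u>\alpha-\beta$. On the
half-line of such $u$ the right-hand side has positive derivative.
Hence there is exactly one real root $-u$, it is simple, and
$u>\max(1,K)$. Let the other roots be $\mu=\rho+i\omega$ and
$\overline\mu$, with $\omega>0$. Since $2\rho=u-1-K>-1$, we have
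$-u<\rho\le0$.

Continue the separatrix from time 0 by the affine system with
$H(x)=-\kappa+K(x-1)$, and put $\xi(t)=x(t)-1$. This is the true
separatrix up to the first positive zero of $\xi$. The affine system is
the linear system with slope $-\kappa$, forced by $-(K+\kappa)\xi$. So
the Laplace transform $\Xi$ of $\xi$ satisfies
\[
\Xi=\frac1{s-\lambda}-\frac1s-(K+\kappa)\frac{N}{\chi_{-\kappa}}\,\Xi .
\]
Since $\chi_K=\chi_{-\kappa}+(K+\kappa)N$, we get
$\Xi(s)=\lambda Q(s)/(s\chi_K(s))$. Taking residues,
\begin{equation}\label{e:xi}
\xi(t)=\frac\kappa K-Ae^{-ut}+Re^{\rho t}\cos(\omega t-\varphi),
\end{equation}
where
\[
A=\frac{\lambda(K+\kappa)N(-u)}{u(u+\lambda)|\mu+u|^2}>0,\qquad
R=\frac{\lambda|Q(\mu)|}{\omega|\mu|\,|\mu+u|}
=\frac{\lambda(K+\kappa)|N(\mu)|}{\omega|\mu|\,|\mu+u|\,|\mu-\lambda|}.
\]

Let $\tau=2\pi/\omega$. We have $\xi(0)=0$, $\xi'(0)=\lambda>0$, and
\[
\xi(\tau)=(1-e^{\rho\tau})\frac\kappa K+A(e^{\rho\tau}-e^{-u\tau})>0 .
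\]
So the number of zeros of $\xi$ in $(0,\tau)$, counted with
multiplicities, is even. The function $(e^{ut}\xi')'$ has two zeros in
$[0,\tau)$, both simple. By Rolle's theorem $\xi$ has at most four zeros
there, and one of them is 0. Hence in $(0,\tau)$ it has no zero, one
double zero, or two simple zeros.

Let $\mathcal T$ be the set of pairs $(\kappa,K)$ with two simple zeros.
It is relatively open, and (B1) holds on it. At a boundary point of
$\mathcal T$ the two zeros merge into a double one, and $T$ and $C$
extend continuously. At such a point the linear continuation starts
with $x=1$, $\dot x=0$ and $\ddot x=\alpha\dot y=\xi''(T)\ge0$. Thus
\begin{equation}\label{e:Cplus}
C\,Q(\lambda)e^{\lambda T}=\ddot x+q_1\dot x+q_0x>0\qquad
\text{on the boundary of }\mathcal T .
\end{equation}

We also need a formula for $C$. To get the linear continuation we
switch the forcing off at time $T$. The residue of
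$(K+\kappa)N/\chi_{-\kappa}$ at $\lambda$ is
$\chi_K(\lambda)/Q(\lambda)=1/\Xi(\lambda)>0$. Hence
\begin{equation}\label{e:C}
C=1-\frac1{\Xi(\lambda)}\int_0^Te^{-\lambda t}\xi(t)\,dt
=\frac1{\Xi(\lambda)}\int_T^\infty e^{-\lambda t}\xi(t)\,dt .
\end{equation}

\subsection{The beginning of the path}\label{AppB}

We show that for small $\kappa$ the pair $(\kappa,K_0)$ belongs to
$\mathcal T$ and has $C<0$. By~\eqref{e:center}, here $\rho=0$ and
$u=u_+$. From~\eqref{e:xi},
\[
Y(t):=e^{\lambda t}\int_t^\infty e^{-\lambda s}\xi(s)\,ds
=\frac\kappa{K_0\lambda}-\frac{Ae^{-ut}}{\lambda+u}
+\frac R{|\lambda+i\omega|}\cos(\omega t-\varphi_1).
\]
The amplitude of the last term, divided by the first term, is
\[
\frac{\lambda^2}\kappa\cdot
\frac{K_0(K_0+\kappa)\,|N(i\omega)|}
{\omega^2(\lambda^2+\omega^2)\,|u+i\omega|}.
\]
Let $\kappa\to0$. If $\alpha>\beta$, then $\lambda$ tends to the
positive root of $N(s)=\alpha$, and this ratio tends to infinity. If
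$\alpha=\beta$, then $\lambda^3+(1-\kappa)\lambda^2=\kappa(\lambda+
\beta)$, so $\lambda^2/\kappa\to\beta$. In this case $u=\beta$,
$K_0=\omega^2=\beta-1$ and $N(i\omega)=1+i\omega$, so the square of the
ratio tends to
\[
\frac{\beta^3}{\beta^2+\beta-1}
=1+\frac{(\beta-1)^2(\beta+1)}{\beta^2+\beta-1}>1 .
\]

Thus the ratio exceeds 1 for small $\kappa$. At the time
$t_*\in[0,\tau)$ where the cosine equals $-1$ we get $Y(t_*)<0$ and
$Y'(t_*)>0$. So $\xi(t_*)=\lambda Y(t_*)-Y'(t_*)<0$. Therefore
$(\kappa,K_0)\in\mathcal T$, and $\xi<0$ on $(T,t_*]$. Together with
$Y(t_*)<0$ and~\eqref{e:C}, this gives $C<0$.

In both cases $q_0=\beta\kappa/\lambda\to0$, while
$q_1=1-\kappa+\lambda$ stays away from 0. Fix $\kappa_0$ so small that
the above holds for $\kappa=\kappa_0$ and the roots of $Q$ are real.

\subsection{The end of the path}\label{AppC}

Choose $\kappa_1>\kappa_0$ with
$\kappa_1^2/\alpha^2>1/\alpha+1+4/\beta$. We claim that
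$(\kappa_1,K)\notin\mathcal T$ if $K\ge\max(\alpha,\kappa_1,K_0)$. Put
$x_*=1+\kappa_1/K$ and
\[
V=\frac{(x-x_*)^2}\alpha+y^2+\frac{(z+x_*)^2}\beta .
\]
Along the affine system
$\dot V/2=-(K/\alpha)(x-x_*)^2+2(x-x_*)y-y^2\le0$. At time 0 we have
$x=1$, $y=\lambda/N(\lambda)\in(0,1)$ and
$z=-\beta/N(\lambda)\in(-1,0)$, so $V\le1/\alpha+1+4/\beta$. At the
first positive zero of $\xi$ we would have
$\xi'=\alpha y+\kappa_1\le0$, and so $V\ge\kappa_1^2/\alpha^2$. This is
impossible.

Now take a large $K_1$, and go along straight segments from
$(\kappa_0,K_0)$ to $(\kappa_0,K_1)$ and then to $(\kappa_1,K_1)$. This
path starts in $\mathcal T$ with $C<0$ and ends outside $\mathcal T$.
Stop it shortly before it first leaves $\mathcal T$.
By~\eqref{e:Cplus}, we obtain a path satisfying (B1) and (B2).

It remains to check (B3). If $C=0$, then the linear continuation solves
\[
\ddot x+q_1\dot x+q_0x=0,\qquad x(T)=1,\quad\dot x(T)<0 .
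\]
On the first segment the roots of $Q$ are real and negative. Then $x$
has at most one critical point and tends to 0, so it stays below 1.

On the second segment, \eqref{e:xi} and $A>0$ give
\[
0>\dot x(T)\ge-R|\mu|=-\frac{\lambda|Q(\mu)|}{\omega|\mu+u|}.
\]
As $K_1\to\infty$, we have $u\to\infty$, and $\mu$ tends to a root of
$N$, which is not real by (A1). So $\dot x(T)$ is arbitrarily small,
uniformly for $\kappa\in[\kappa_0,\kappa_1]$. There is $t_0>0$ such that
$\ddot x<-q_0/2$ on $[T,T+t_0]$ for all those $\kappa$ and all small
$\dot x(T)$. On this interval $x$ decreases, and the nonincreasing
function $\dot x^2+q_0x^2$ loses at least a fixed positive amount. If
$K_1$ is large, this amount exceeds $\dot x(T)^2$. Then $x^2<1$ for all
$t\ge T+t_0$, and (B3) follows.

\end{document}
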